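\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand*{\RR}{\mathbf{R}}
\newcommand*{\NN}{\mathbf{N}}
\newcommand*{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Span}{Span}

\title{Eigenfunctionals from complete monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Monod's eigenfunctional theorem for commuting positive operators. Geometric series produce a completely monotone functional, and every extreme such functional is a joint eigenfunctional.
\end{abstract}
\maketitle
\thispagestyle{empty}

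\section{Introduction}
Monod~\cite{Monod_eigen} discovered that the Krein--Rutman theorem~\cite{Krein-Rutman} has the following analogue, whose statement involves only linear algebra and order.

\begin{ithm}[Monod]\label{thm:one}
Let $T$ be a positive linear operator on a non-singular ordered vector space $V$, and let $v\gneqq 0$ be a vector whose orbit $\{T^n v: n\geq 0\}$ is bounded above in $V$.

Then the orbit ideal carries a positive linear functional $J$ with $J(v)=1$ and $J\circ T=t\,J$ for some $t\in[0,1]$.
\end{ithm}

This result is an ingredient of his characterization of amenable groups by stationary conditional means~\cite{Monod_means}.

\medskip
All vector spaces are real. An ordered vector space is \textbf{non-singular} if no vector $v\gneqq 0$ is annihilated by all positive linear functionals. For $A\subseteq V^+$, we write $V_A$ for the least subspace that contains $A$ and contains the order interval between any two of its elements. When $A$ is an orbit, $V_A$ is called the \textbf{orbit ideal}.

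Monod also shows that one functional can serve any number of commuting operators.

\begin{ithm}[Monod]\label{thm:many}
Let $S$ be a commutative monoid of positive linear operators on a non-singular ordered vector space $V$, and let $v\gneqq 0$ be a vector whose orbit $Sv$ is bounded above in $V$.

Then $V_{Sv}$ carries a positive linear functional $J$ with $J(v)=1$ and
\begin{equation*}
J(Tu)=t(T)\,J(u)\qquad (T\in S,\ u\in V_{Sv}),
\end{equation*}
where $t$ is a homomorphism from $S$ to the multiplicative monoid $[0,1]$.
\end{ithm}

The most general statement of~\cite{Monod_eigen}, which is the one applied in~\cite{Monod_Gelfand}, merges the two hypotheses into a single weaker one.

\begin{ithm}[Monod]\label{thm:main}
Let $S$ be a commutative monoid of positive linear operators on any ordered vector space $V$, and let $v\in V^+$. Assume that some positive linear functional $\zeta$ on $\Span(Sv)$ satisfies
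\begin{equation*}
\zeta(v)>0 \qquad\text{and}\qquad \sup_{T\in S}\zeta(Tv)<\infty .
\end{equation*}
Then the conclusion of Theorem~\ref{thm:many} holds.
\end{ithm}

To deduce Theorem~\ref{thm:many}, take a positive functional $\zeta$ on $V$ with $\zeta(v)>0$; if $w$ is an upper bound for $Sv$, then $\zeta\leq\zeta(w)$ on $Sv$. Theorem~\ref{thm:one} is the case $S=\{T^n:n\geq0\}$.

\medskip
The purpose of this note is to give a short proof of Theorem~\ref{thm:main}. The only earlier proof that we know is the original one. It selects a minimal closed invariant cone of functionals subject to a boundedness condition, and uses the properness of addition in weakly complete cones to show that each $\Id+T^*$ maps this cone onto itself. Extremal rays are then supplied by Choquet's theory of caps, for which $S$ is assumed countable. A further convexity and limit argument gives $t\leq 1$, and an inverse limit removes the countability assumption.

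None of these steps is needed if one starts from the following explicit cone. Put $\Delta_T=\Id-\frac12T$ for $T\in S$. We call a linear functional $\xi$ on $V_{Sv}$ \textbf{completely monotone} if
\begin{equation}\label{eq:cm}
\xi\circ\Delta_{T_1}\cdots\Delta_{T_n}\ \text{ is positive for all $n\geq 0$ and all } T_1,\ldots,T_n\in S.
\end{equation}
Repetitions are allowed, and the case $n=0$ says that $\xi$ is positive. This cone has a compact base, whatever the cardinality of $S$. It contains both terms of the decomposition $\xi=\frac12\,\xi\circ T+\xi\circ\Delta_T$, so the extreme points of the base are eigenfunctionals. The only issue is whether the cone is non-zero, and we settle it by dividing $\zeta$ by more and more of the factors $\Delta_T$.

The proof uses the Hahn--Banach theorem, compactness (ultrafilter limits and Tychonoff's theorem) and the existence of an extreme point in a compact convex set. It uses no fixed-point theorem and no earlier eigenvector theorem.

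\medskip
The extreme point argument is classical. It underlies Choquet's proof of Bernstein's theorem on completely monotone functions, see~\cite{Choquet} and~\cite[\S2]{Phelps}. The version closest to ours is the multiplicative law for pure states of Burgdorf, Scheiderer and Schweighofer~\cite[Prop.~4.1]{BSS}, who trace it to Handelman~\cite{Handelman}, Bonsall--Lindenstrauss--Phelps~\cite{BLP} and Krivine~\cite{Krivine}. That law presupposes an order unit and operators dominated by multiples of the identity, and Theorem~\ref{thm:main} provides neither. Resolvent series are likewise a standard tool for positive operators, see e.g.~\cite{Bonsall}. Our contribution is the observation that products of resolvents lead from Monod's hypothesis to the classical situation (Lemma~\ref{lem:exists}). From~\cite{Monod_eigen} we retain the plan of finding $J$ on an extremal ray, the preliminary extension of $\zeta$, and the final passage from $t\leq2$ to $t\leq 1$.

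\medskip
The following example explains why products appear in~\eqref{eq:cm}.

\begin{exam}\label{exam:shift}
Let $V$ be the space of finitely supported functions on $\NN=\{0,1,\ldots\}$, let $S$ be generated by the shift $\delta_m\mapsto\delta_{m+1}$ and let $v=\delta_0$. A functional with $\xi(v)=1$ is a sequence $(x_m)$ with $x_0=1$, and it is an eigenfunctional exactly when this sequence is geometric. The cases $n\leq 1$ of~\eqref{eq:cm} read $0\leq x_{m+k}\leq 2x_m$ for all $m,k\in\NN$. They already define a compact convex set, but $(1,2,0,0,\ldots)$ is an extreme point of that set and is not geometric.
\end{exam}

\section{Proof of the theorems}
It suffices to prove Theorem~\ref{thm:main}, whose notation we keep. The orbit ideal $W=V_{Sv}$ consists of the vectors $u\in V$ such that
\begin{equation}\label{eq:ideal}
\pm u\leq T_1v+\cdots+T_qv\qquad\text{for some $q$ and some } T_1,\ldots,T_q\in S.
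\end{equation}
Indeed, these vectors belong to $W$, and they form a subspace that contains $Sv$ and is closed under order intervals. In particular $S$ preserves $W$. From now on all operators act on $W$. We write $\xi P$ for $\xi\circ P$, and $\xi\geq 0$ when the functional $\xi$ is positive.

We need one estimate. The inequality $\xi\Delta_T\geq0$, evaluated at $v$, gives $\xi(Tv)\leq 2\xi(v)$. Hence, for $u$ and $T_1,\ldots,T_q$ as in~\eqref{eq:ideal},
\begin{equation}\label{eq:bound}
\xi,\ \xi\Delta_{T_1},\ \ldots,\ \xi\Delta_{T_q}\geq 0\quad\Longrightarrow\quad |\xi(u)|\leq 2q\,\xi(v).
\end{equation}

\begin{lem}\label{lem:exists}
There is a completely monotone functional $\xi$ on $W$ with $\xi(v)=1$.
\end{lem}

\begin{proof}
First extend $\zeta$ to a positive functional on $W$, by Kantorovich's standard argument: the sublinear function $p(u)=\inf\{\zeta(w): w\in\Span(Sv),\ w\geq u\}$ is finite on $W$ by~\eqref{eq:ideal} and agrees with $\zeta$ on $\Span(Sv)$, and a Hahn--Banach extension $\zeta\leq p$ is positive because $p\leq 0$ on $-W^+$. By~\eqref{eq:ideal}, the extension is bounded on the orbit $Su$ of each $u\in W$.

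For every finite multiset $F=\{T_1,\ldots,T_n\}$ of elements of $S$, we can therefore define a positive functional on $W$ by the absolutely convergent series
\begin{equation*}
\zeta_F(u)=\sum_{k_1,\ldots,k_n\geq 0}2^{-(k_1+\cdots+k_n)}\,\zeta\big(T_1^{k_1}\cdots T_n^{k_n}u\big),\qquad \zeta_\varnothing=\zeta.
\end{equation*}
Since $S$ is commutative, the order of the $T_i$ is immaterial, and $\frac12\zeta_F(T_iu)$ is the sum of the terms with $k_i\geq1$. Subtracting it leaves the terms with $k_i=0$, that is,
\begin{equation*}
\zeta_F\,\Delta_{T_i}=\zeta_{F\smallsetminus\{T_i\}},
\end{equation*}
where one copy of $T_i$ is removed. As $\zeta_F(v)\geq\zeta(v)>0$, we may set $\xi_F=\zeta_F/\zeta_F(v)$. Iterating the last identity gives
\begin{equation}\label{eq:finite}
\xi_F\prod_{T\in E}\Delta_T=\frac{\zeta_{F\smallsetminus E}}{\zeta_F(v)}\geq 0\qquad\text{for every multiset } E\subseteq F.
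\end{equation}

The finite multisets are directed by inclusion, so there is an ultrafilter on them containing $\{F:F\supseteq E\}$ for every $E$. Let $\xi(u)$ be the limit of $\xi_F(u)$ along this ultrafilter. The limit is finite: for $u$ as in~\eqref{eq:ideal}, it follows from~\eqref{eq:finite} and~\eqref{eq:bound} that $|\xi_F(u)|\leq 2q$ whenever $F\supseteq\{T_1,\ldots,T_q\}$. Thus $\xi$ is a linear functional with $\xi(v)=1$, and it is completely monotone by~\eqref{eq:finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C$ be the convex cone of completely monotone functionals on $W$ and let $K=\{\xi\in C:\xi(v)=1\}$. The convex set $K$ is closed in the product space $\RR^W$ and is pointwise bounded by~\eqref{eq:bound}, so it is compact. It is non-empty by Lemma~\ref{lem:exists}. By the Krein--Milman theorem, a non-empty compact convex subset of a Hausdorff locally convex space has an extreme point. Let $J$ be an extreme point of $K$.

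Fix $T\in S$ and write
\begin{equation*}
J=\tfrac12\,JT+J\Delta_T .
\end{equation*}
Both summands lie in $C$. For the second, this is immediate from~\eqref{eq:cm}. For the first, it holds because $T$ is positive and commutes with every $\Delta_{T_i}$. If a summand vanishes at $v$, then it is zero by~\eqref{eq:bound}. Otherwise, normalizing the summands exhibits $J$ as a proper convex combination of two points of $K$, which must both equal $J$. In either case
\begin{equation*}
JT=t(T)\,J\qquad\text{for some } t(T)\in[0,2].
\end{equation*}
Since $J\neq0$, this relation gives $t(\Id)=1$ and $t(TT')=t(T)\,t(T')$. Finally $t(T)^n=t(T^n)\leq 2$ for all $n$, whence $t(T)\leq1$.
\end{proof}

\begin{rem}
Nothing is lost by restricting attention to $K$. Every $J$ as in the conclusion of Theorem~\ref{thm:main} lies in $K$, because $J\Delta_T=\big(1-\frac12t(T)\big)J$. By the full Krein--Milman theorem, $K$ is therefore exactly the closed convex hull of these eigenfunctionals. In Example~\ref{exam:shift}, it is the set of moment sequences of probability measures on $[0,1]$, that is, of Hausdorff's completely monotone sequences with $x_0=1$.
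\end{rem}

\end{document}
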